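\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\pl}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\vea}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Curl}{\operatorname{Curl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[Global existence near Barenblatt-type solutions]{A Short Proof of Global Existence near Barenblatt-type Solutions for the Damped Compressible Euler Equations with Physical Vacuum}
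\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of H.~Zeng on the compressible Euler equations with damping coefficient $(1+t)^{-\lambda}$, $0\le\lambda<1$: in 2D and 3D, small perturbations of a Barenblatt-type profile generate global smooth solutions with a physical vacuum boundary. The hypotheses, the energy and the rates are those of the original theorem. Cauchy's vorticity formula turns the time-differentiated equation into a coercive damped wave system with a rapidly decaying source, and one multiplier then gives the decay of all derivatives at once. This estimate holds for polynomial Galerkin approximations. The proof therefore needs neither higher-order curl estimates nor a local well-posedness theory.
\end{abstract}
\maketitle

\section{Introduction}
We study a polytropic gas which moves with friction and is surrounded by vacuum:
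\begin{subequations}\label{euler}\begin{align}
&\pl_t\rho+\dv(\rho u)=0 &&\text{in }\Omega(t),\\
&\pl_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\gamma=-(1+t)^{-\lambda}\rho u&&\text{in }\Omega(t),\label{mom}\\
&\rho>0\ \text{ in }\Omega(t),\qquad \rho=0,\quad \mathcal V=u\cdot\mathcal N&&\text{on }\pl\Omega(t),\\
&(\rho,u)=(\rho_0,u_0)&&\text{on }\Omega(0).
\end{align}\end{subequations}
The unknowns are the density $\rho$, the velocity $u$ and the domain $\Omega(t)\subset\mathbb R^n$, whose boundary has outer normal $\mathcal N$ and normal speed $\mathcal V$. The parameters are $\gamma>1$ and $0\le\lambda<1$. The initial density has mass $M\in(0,\infty)$ and satisfies the physical vacuum condition $-\infty<\nabla_{\mathcal N}\rho_0^{\gamma-1}<0$ on $\pl\Omega(0)$.

Dropping the inertial terms in \eqref{mom} leads to $\pl_t\rho=(1+t)^\lambda\Delta\rho^\gamma$. Its Barenblatt-type solution (cf.~\cite{Ba}) and the associated velocity are
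\begin{equation}\label{bar}
\bar\rho(t,x)=\nu^{-n}\big(\bar A-\bar B\nu^{-2}|x|^2\big)_+^{1/(\gamma-1)},\qquad \bar u(t,x)=\frac{\kappa x}{1+t},
\end{equation}
where
\[
d=n\gamma-n+2,\qquad \kappa=\frac{1+\lambda}{d}\in(0,1),\qquad \nu=(1+t)^\kappa,\qquad \bar B=\frac{\gamma-1}{2\gamma}\kappa,
\]
and $\bar A>0$ is chosen so that the mass is $M$.

For $\lambda=0$, Liu \cite{Liu} found special solutions of \eqref{euler} which behave like \eqref{bar} for large time. This raised the question of global existence for nearby data. It was settled in 1D by Luo and Zeng \cite{LZ} and under spherical symmetry by Zeng \cite{Zsph}; see Pan \cite{Pan} for time-dependent damping in 1D. Without symmetry, Zeng obtained almost global solutions in \cite{Zalm}, and then global solutions for $n=2,3$ and $0\le\lambda<1$ in \cite{Z}. Our purpose is to give a simpler proof of the results of \cite{Z}, which to our knowledge contains the only earlier one.

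We keep the formulation of \cite{Z} and its central idea, which also appears in \cite{Zgrav}. The perturbation $\omega$ of the flow need not decay, so one first proves integrable decay of $\pl_t\omega$ and then integrates in time. In \cite{Z} the energy for $\pl_t\omega$ contains the curl with a negative sign, and the curl is estimated separately at every order. Two energy identities are then used with different time weights, coupled across derivative levels, and closed by induction on the order. The embedding, commutator and product estimates rest on \cite{Zalm,Zgrav}, and local existence on \cite{CS,JM}. Three observations shorten this argument.

(i) \emph{The curl can be computed.} Pulled back by the flow, the vorticity is its initial value times an explicit, rapidly decaying function of time. Substituting this formula into the equation for $\pl_t\omega$ gives a wave system with a symmetric and positive definite principal part. We solve that system, and return to the Euler equations by one $L^2$ identity.

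(ii) \emph{The commutators are triangular.} We use logarithmic time, and let rotations act as Lie derivatives. The only linear spatial commutator that remains lowers the number of Cartesian derivatives. Giving each such derivative a small weight absorbs it, so a single differential inequality covers all orders. One bilinear estimate handles all nonlinear terms.

(iii) \emph{The estimate constructs the solution.} The weighted projection onto polynomials is orthogonal for each seminorm in the energy. The same inequality thus holds for a sequence of ordinary differential equations, and a limit of their solutions is the global solution.

The ingredients have earlier sources. The formula in (i) is the damped form of Cauchy's invariants (see \cite{FV}). Wave equations for the velocity with vorticity sources appear in \cite{LS}, and solving a reduced system before propagating a constraint is familiar from general relativity \cite{FB}. From Jang and Masmoudi \cite{JM} we take the splitting of the linearized pressure into gradient, divergence and curl, and the rule that each normal derivative raises the weight by one power. The version of this rule with Cartesian and angular derivatives is in \cite{Zalm}. A logarithmic time scale is used for expanding gases in \cite{HJ}. The property of polynomials in (iii) is known in approximation theory (see Li and Xu \cite{LX}). We prove all of these facts in the form in which we use them.

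For the local theory with general physical vacuum data we refer to \cite{CS,JM,IT}; in \cite{CS} a different Galerkin scheme is applied to a parabolic regularization. Global expanding solutions without damping are constructed in \cite{HJ,SS}, and the convergence of 1D weak solutions to Barenblatt profiles is proved in \cite{HMP}.

Section~\ref{sec2} states the results, and Sections~\ref{sec3} and~\ref{sec4} prove them. The Appendix treats the Hardy inequality and the ordinary differential equation for the background flow.

\section{Reformulation of the problem and main results}\label{sec2}
The setting is that of \cite{Z}. Let
\[
\iota=(\gamma-1)^{-1},\qquad \sigma(y)=\bar A-\bar B|y|^2,\qquad \Omega=\{\sigma>0\},\qquad \bar\rho_0=\sigma^\iota .
\]
For a vector field $w$ on $\Omega$, the matrix $\pl w$ has entries $(\pl w)_{jk}=\pl_kw_j$. Repeated coordinate indices are summed. Label the particles by a diffeomorphism $x_0:\Omega\to\Omega(0)$ with $\rho_0(x_0)\det\pl x_0=\bar\rho_0$, and let $x(t,y)$ be the position of the particle $y$. Conservation of mass gives $\rho(t,x(t,y))=\bar\rho_0/\mathscr J$ with $\mathscr J=\det\pl x$, and \eqref{euler} becomes
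\begin{equation}\label{lag}
\begin{split}
&\bar\rho_0\big(\pl_t^2x+(1+t)^{-\lambda}\pl_tx\big)+\mathscr J(\pl x)^{-T}\nabla\big(\bar\rho_0^\gamma\mathscr J^{-\gamma}\big)=0\quad\text{in }(0,\infty)\times\Omega,\\
&(x,\pl_tx)|_{t=0}=(x_0,u_0(x_0)).
\end{split}
\end{equation}
The flow of $\bar u$ is $\bar x=\nu(t)y$. As in \cite{LZ,Z}, we perturb instead around the exact solution $\theta(t)y$, where
\begin{equation}\label{ode}
\theta_{tt}+(1+t)^{-\lambda}\theta_t=\kappa\theta^{1-d},\qquad\theta(0)=1,\quad\theta_t(0)=\kappa.
\end{equation}
Write $x=\theta\eta$, $\eta=y+\omega$, $A=(\pl\eta)^{-1}$ and $J=\det\pl\eta$. By \eqref{ode} and the Piola identity $\pl_k(JA_{kj})=0$, problem \eqref{lag} is equivalent to
\begin{equation}\label{pert}
\theta^d\pl_t^2\omega_j+\theta^d\Big((1+t)^{-\lambda}+\frac{2\theta_t}{\theta}\Big)\pl_t\omega_j+\kappa\eta_j+\sigma^{-\iota}\pl_k\big(\sigma^{\iota+1}J^{1-\gamma}A_{kj}\big)=0,
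\end{equation}
with $\omega=\omega_0:=x_0-y$ and $\pl_t\omega=v_0:=u_0(x_0)-\kappa x_0$ at $t=0$.

Let $\pl^i\bar\pl^j$ denote the array of all products of $i$ derivatives $\pl_k$ and $j$ angular derivatives $y_k\pl_l-y_l\pl_k$, the angular ones acting first. Put $N=[\iota]+n+4$ and fix $r\in(0,2\kappa)$. With $\delta_{0m}$ the Kronecker symbol, define
\begin{align*}
\mathscr E^{m,i,j}(t)={}&(1+t)^{2m+(1-\delta_{0m})r}\int_\Omega\sigma^{\iota+i}\Big\{(1+t)^{1+\lambda}|\pl_t^{m+1}\pl^i\bar\pl^j\omega|^2\\
&\hspace{4cm}+|\pl_t^m\pl^i\bar\pl^j\omega|^2+\sigma|\pl_t^m\pl^{i+1}\bar\pl^j\omega|^2\Big\}\,dy,\\
\mathscr E(t)={}&\sum_{m+i+j\le N}\mathscr E^{m,i,j}(t)+\sum_{m+i+j=N}\mathscr E^{m+1,i,j}(t).
\end{align*}
The time derivatives in $\mathscr E(0)$ are computed from \eqref{pert}, and $\mathscr E(0)$ does not depend on $r$. By a smooth solution we mean a classical solution with finite energy $\mathscr E$.

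\begin{thm}\label{main}
Let $n\in\{2,3\}$, $\gamma>1$, $0\le\lambda<1$ and $0<r<2\kappa$. There are $\bar\vea,C>0$, determined by $n,\lambda,\gamma,M$ and $r$, with the following property. Whenever $\mathscr E(0)\le\bar\vea$, problem \eqref{lag} has a smooth solution on $[0,\infty)\times\Omega$, and
\begin{equation}\label{goal}
\mathscr E(t)\le C\mathscr E(0)\qquad\text{for all }t\ge0.
\end{equation}
\end{thm}

\begin{rmk}
The case $r=\kappa$ is Theorem 2.1 of \cite{Z}. The range $\kappa<r<2\kappa$ is the improvement stated in Remark 2.2 there.
\end{rmk}

In Eulerian variables we recover Theorem 2.3 of \cite{Z}. Set
\[
\chi(t)=(1+t)^{\lambda-1}\big(1+\delta_{0\lambda}\ln(1+t)\big).
\]

\begin{thm}\label{orig}
Under the hypotheses of Theorem~\ref{main}, problem \eqref{euler} has a global smooth solution $(\rho,u,\Omega(t))$ such that, for all $(t,y)\in[0,\infty)\times\Omega$,
\begin{align*}
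|x(t,y)-\bar x(t,y)|&\le C(1+t)^\kappa\big(\sqrt{\mathscr E(0)}+\chi(t)\big),\\
|\rho(t,x(t,y))-\bar\rho(t,\bar x(t,y))|&\le C(1+t)^{-n\kappa}\bar\rho_0(y)\big(\sqrt{\mathscr E(0)}+\chi(t)\big),\\
|u(t,x(t,y))-\bar u(t,\bar x(t,y))|&\le C(1+t)^{\kappa-1}\big(\sqrt{\mathscr E(0)}+\chi(t)\big).
\end{align*}
\end{thm}

\section{Proof of Theorem \ref{main}}\label{sec3}
Constants, including those implied by $\les$ and $\sim$, depend only on $n,\lambda,\gamma,M,r$ and on fixed exponents. We put
\[
\vea=\sqrt{\mathscr E(0)},\qquad s=\ln(1+t),\qquad {}'=\pl_s,\qquad v=\omega'.
\]
For a matrix field $S$ with columns $S_k$ and an integer $i\ge0$, let
\[
\dv_iS=\sigma^{-\iota-i}\pl_k(\sigma^{\iota+i+1}S_k)=\sigma\pl_kS_k-2\bar B(\iota+i+1)y_kS_k .
\]
Then \eqref{pert} reads $\cF=0$, where
\begin{equation}\label{F}
\cF=av'+bv+\kappa\eta+\dv_0(J^{1-\gamma}A^T),\qquad a=\theta^de^{-2s},\quad b=a\Big(e^{(1-\lambda)s}+\frac{2\theta'}\theta-1\Big).
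\end{equation}
Let $g$ solve $ag'+bg=0$ with $g(0)=1$. We need only the following facts about $a,b,g$, which are proved in the Appendix:
\begin{equation}\label{coef}
\begin{split}
&a\sim e^{(\lambda-1)s},\qquad \sum_{k\le N+1}|\pl_s^kg|\les e^{-s},\\
&\zeta(s):=\sum_{k\le N+1}\big(|\pl_s^ka|+|\pl_s^k(b-1)|\big)\to0\quad\text{as }s\to\infty.
\end{split}
\end{equation}

We first derive the system that will be solved. Set $\Curl_\eta w=(\pl w)A-A^T(\pl w)^T$ and
\[
G=(\pl v)A,\qquad \Xi=(\pl\eta)^T\pl v-(\pl v)^T\pl\eta,\qquad \Xi_0=\Xi|_{s=0}.
\]
Then $G-G^T=\Curl_\eta v=A^T\Xi A$. Also $\Curl_\eta v'=A^T\Xi'A$, because the two terms $(\pl v)^T\pl v$ in $\Xi'$ cancel. By the Piola identity,
\[
\kappa\eta+\dv_0(J^{1-\gamma}A^T)=A^T\nabla\big(\tfrac\kappa2|\eta|^2+(\iota+1)\sigma J^{1-\gamma}\big).
\]
This is a gradient in the coordinates $\eta$, so $\Curl_\eta$ annihilates it. Hence, for any $\omega\in C^3$ with $J>0$,
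\begin{equation}\label{cauchy}
\Curl_\eta\cF=A^T(a\Xi'+b\Xi)A.
\end{equation}
In particular, $\cF=0$ implies Cauchy's formula $\Xi=g\Xi_0$.

Since $A'=-AG$ and $J'=J\tr G$, we have
\[
-(J^{1-\gamma}A^T)'=J^{1-\gamma}\big(G^T+(\gamma-1)(\tr G)\mathbb I\big)A^T .
\]
Write $G^T=G-A^T\Xi A$ on the right, and replace $\Xi$ by $g\Xi_0$. The result is
\begin{equation}\label{S}
S=\cM\pl v-Q,\qquad Q=gJ^{1-\gamma}A^T\Xi_0AA^T,
\end{equation}
where $\cM$ is the linear map on matrices defined by
\begin{equation}\label{M}
\cM H:\tilde H=J^{1-\gamma}\big(HA:\tilde HA+(\gamma-1)\tr(HA)\tr(\tilde HA)\big).
\end{equation}
This map is symmetric and positive definite. The \emph{reduced problem} is
\begin{equation}\label{red}
(av'+bv)'+\kappa v=\dv_0S,\qquad\omega'=v,\qquad(\omega,v,v')|_{s=0}=(\omega_0,v_0,v_1),
\end{equation}
where $v_1=(\pl_t^2\omega+\pl_t\omega)|_{t=0}$ is determined by $\cF|_{s=0}=0$.

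\begin{prop}\label{prop}
If $\vea$ is small, then \eqref{red} has a solution $\omega\in C^4([0,\infty)\times\Omega)$ which satisfies \eqref{goal} and, for all $s\ge0$,
\begin{equation}\label{sup}
\|\omega\|_{W^{2,\infty}(\Omega)}+\|v\|_{W^{2,\infty}(\Omega)}+\|v'\|_{W^{1,\infty}(\Omega)}\les\vea.
\end{equation}
\end{prop}

Lemma~\ref{curl} shows that this solution has $\cF=0$, so Theorem~\ref{main} follows. The proposition is proved in Sections~\ref{sec-en} and~\ref{sec-lim}.

\subsection{Preliminaries}
Write $\ip fh_i=\int_\Omega\sigma^{\iota+i}f\cdot h\,dy$, with norm $\|\cdot\|_i$. For fields that are smooth on $\overline\Omega$ we have $\ip{\dv_iS}{w}_i=-\ip S{\pl w}_{i+1}$.

Each angular derivative has the form $\bar\pl=(Oy)\cdot\nabla$ with a constant antisymmetric matrix $O$. The corresponding Lie derivative acts on scalars, vectors and matrices by
\[
\cL f=\bar\pl f,\qquad\cL w=\bar\pl w-Ow,\qquad\cL S=\bar\pl S-OS+SO.
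\]
The letter $\Gamma$ stands for an operator $\pl_s^m\pl^\alpha\cL_1\cdots\cL_j$, where the $\cL_k$ are any of these Lie derivatives. We put $|\Gamma|=m+|\alpha|+j$ and $i(\Gamma)=|\alpha|$, and write $i$ for $i(\Gamma)$ when $\Gamma$ is understood. At each time $s$, let
\[
\|f\|_X^2=\sum_{|\Gamma|\le N}\|\Gamma f\|_i^2,\qquad\|f\|_Y^2=\sum_{|\Gamma|\le N}\|\Gamma f\|_{i+1}^2.
\]
The norms $X_m,Y_m$ are obtained by keeping only those $\Gamma$ with at most $m$ factors $\pl_s$. Since $\cL-\bar\pl$ is a constant linear map, using $\bar\pl$ in place of $\cL$ gives equivalent norms. We may therefore estimate these norms componentwise.

\begin{lem}\label{comm}
Every $\Gamma$ satisfies $\Gamma\pl w=\pl\Gamma w$ and commutes with the map $\cM_0H=H+(\gamma-1)(\tr H)\mathbb I$, which is the value of $\cM$ at $\pl\omega=0$. Moreover,
\begin{equation}\label{tri}
|\Gamma\dv_0S-\dv_i\Gamma S|\les\sum_{i(\Gamma_1)=i-1,\ |\Gamma_1|\le|\Gamma|}|\Gamma_1S|,
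\end{equation}
where each $\Gamma_1$ has as many factors $\pl_s$ as $\Gamma$. The sum is empty if $i=0$.
\end{lem}

\begin{proof}
The operators $\pl$, $\cM_0$ and $\dv_0$ are equivariant under rotations, so they commute with each $\cL$. This gives the first two claims, and \eqref{tri} for $i=0$. Direct differentiation gives
\[
\pl_l\dv_jS-\dv_{j+1}\pl_lS=-2\bar B\big((y_l\pl_k-y_k\pl_l)S_k+(\iota+j+1)S_l\big).
\]
Apply this $i$ times. Since $[\bar\pl,\pl_l]$ is a constant combination of the $\pl_k$, we obtain \eqref{tri}.
\end{proof}

\begin{lem}\label{prod}
Let $f,h$ be scalar functions of $(s,y)$, smooth up to $\pl\Omega$. Then
\begin{equation}\label{emb}
|f|+|\pl f|\les\|f\|_{Y_0},\qquad |f'|\les\|f\|_Y.
\end{equation}
If $|\Gamma_1|,|\Gamma_2|\le N$ and $|\Gamma_1|+|\Gamma_2|\le N+1$, then
\begin{equation}\label{bil}
\|\Gamma_1f\,\Gamma_2h\|_{i(\Gamma_1)+i(\Gamma_2)+1}\les\|f\|_Y\|h\|_Y.
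\end{equation}
If $\Gamma_1$ and $\Gamma_2$ each have at most $m$ factors $\pl_s$, then $Y$ may be replaced by $Y_m$ in \eqref{bil}.
\end{lem}

\begin{proof}
Put $p(\Gamma)=\iota+1+i+|\Gamma|-N$, so that $p(\pl_k\Gamma)=p(\Gamma)+2$. We claim that
\begin{align}
\int_\Omega\sigma^q|\Gamma f|^2dy&\les\|f\|_Y^2&&\text{if }|\Gamma|\le N,\quad q>-1,\quad q\ge p(\Gamma),\label{L2}\\
\sup_\Omega\sigma^q|\Gamma f|^2&\les\|f\|_Y^2&&\text{if }|\Gamma|\le N-2,\quad q\ge0,\quad q>p(\Gamma)+n.\label{Linf}
\end{align}
The first bound follows by applying the Hardy inequality \eqref{hardy} $N-|\Gamma|$ times.

We prove the second by downward induction on $|\Gamma|$. If $|\Gamma|=N-2$, then $p=p(\Gamma)>-1$. Rescale the embedding $H^2\subset L^\infty$ to the ball with center $y$ and radius $\frac12\operatorname{dist}(y,\pl\Omega)\sim\sigma(y)$. Together with \eqref{L2}, this gives
\[
\sigma^{p+n}|\Gamma f|^2(y)\les\sum_{j\le2}\int_\Omega\sigma^{p+2j}|\pl^j\Gamma f|^2\les\|f\|_Y^2.
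\]
If $|\Gamma|<N-2$, choose $\tilde q$ with $\max\{0,p(\Gamma)+n+2\}<\tilde q<q+2$. By induction, $|\pl\Gamma f|\les\sigma^{-\tilde q/2}\|f\|_Y$. Since $\sigma$ decreases along rays and $\sigma(\tau y)\ge\bar A(1-\tau)$,
\[
\sigma(y)^{q/2}|\Gamma f(y)-\Gamma f(0)|\les\|f\|_Y\int_0^1\sigma(\tau y)^{(q-\tilde q)/2}d\tau\les\|f\|_Y.
\]
The interior Sobolev inequality bounds $\Gamma f(0)$, and \eqref{Linf} follows. No time derivative has been added in these arguments, so they also apply to the norms $Y_m$. When $|\Gamma|+i\le2$ we have $p(\Gamma)+n<0$, and the choice $q=0$ gives \eqref{emb}.

For \eqref{bil}, write $i_k=i(\Gamma_k)$ and assume $|\Gamma_1|\le|\Gamma_2|$. Then $|\Gamma_1|\le(N+1)/2\le N-n$. Set
\[
q_2=\max\{p(\Gamma_2),-\tfrac12\},\qquad q_1=\iota+1+i_1+i_2-q_2.
\]
If $q_2=p(\Gamma_2)$, then $q_1=i_1+N-|\Gamma_2|\ge0$ and $q_1-p(\Gamma_1)\ge N-\iota-2>n$. Otherwise $q_1>0$ and $q_1-p(\Gamma_1)\ge N-|\Gamma_1|+\frac12>n$. In both cases we apply \eqref{Linf} to $\Gamma_1f$ with exponent $q_1$, and \eqref{L2} to $\Gamma_2h$ with exponent $q_2$.
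\end{proof}

By the Leibniz rule, $\|fh\|_{Y_m}\les\|f\|_{Y_m}\|h\|_{Y_m}$ for $0\le m\le N$; note that $Y_N=Y$. If $\Phi$ is real analytic near the zero matrix, summing its power series therefore gives
\begin{equation}\label{comp}
\|\Phi(\pl\omega)-\Phi(0)\|_{Y_m}\les\|\pl\omega\|_{Y_m}\qquad\text{when }\|\pl\omega\|_{Y_m}\text{ is small}.
\end{equation}
This applies to the coefficients in \eqref{S} and \eqref{M}, and to their derivatives with respect to $\pl\omega$.

\subsection{The curl identity}
\begin{lem}\label{curl}
Let $\omega\in C^4([0,\infty)\times\Omega)$ solve \eqref{red} and satisfy \eqref{sup} with $\vea$ small. Then $\cF=0$.
\end{lem}

\begin{proof}
The matrix $\cC=A^T(\Xi-g\Xi_0)A$ is antisymmetric, and both $\cC$ and $\cF$ vanish at $s=0$. By the construction of $S$, we have $S+(J^{1-\gamma}A^T)'=J^{1-\gamma}\cC A^T$. Thus \eqref{red}, \eqref{cauchy} and $ag'+bg=0$ give
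\begin{equation}\label{max}
\cF'=\dv_0(J^{1-\gamma}\cC A^T),\qquad \Curl_\eta\cF=a(\cC'+G^T\cC+\cC G)+b\,\cC.
\end{equation}
By \eqref{sup}, the quantities $\cF$, $G$, $\cC$, $\pl\cC$ and $\cC'$ are bounded, and hence so are $\cF'$ and $\Curl_\eta\cF$. The $C^1$ vector field $\sigma^{\iota+1}J^{1-\gamma}A\,\cC^T\cF$ tends to zero at $\pl\Omega$. Since $\cC$ is antisymmetric, its divergence is
\[
\sigma^\iota\cF\cdot\cF'+\tfrac12\sigma^{\iota+1}J^{1-\gamma}\,\cC:\Curl_\eta\cF .
\]
This bounded function therefore has integral zero. Inserting the second equation of \eqref{max}, we find
\[
\frac d{ds}\Big(\|\cF\|_0^2+\frac a2\ip{J^{1-\gamma}\cC}{\cC}_1\Big)\les\|\cC\|_1^2 .
\]
Since $a>0$, Gronwall's inequality on bounded intervals gives $\cF=0$ and $\cC=0$.
\end{proof}

\subsection{Energy estimates}\label{sec-en}
Let $\Pi=\Pi_K$ be the $\ip\cdot\cdot_0$-orthogonal projection onto the space $\mathcal P_K$ of polynomial vector fields of degree at most $K$. For $\Gamma$ without time derivatives,
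\begin{equation}\label{proj}
\ip{\Gamma\Pi f}{\Gamma\phi}_i=\ip{\Gamma f}{\Gamma\phi}_i\quad\text{for all }\phi\in\mathcal P_K,\qquad\text{and so}\qquad\|\Gamma\Pi f\|_i\le\|\Gamma f\|_i .
\end{equation}
Indeed, each $\cL$ is skew-adjoint and maps $\mathcal P_K$ to itself, while
\[
\ip{\pl_kf}{\psi}_{j+1}=-\ip f{\sigma\pl_k\psi-2\bar B(\iota+j+1)y_k\psi}_j,
\]
and the operator acting on $\psi$ raises the degree by at most one. As $\Gamma\phi$ has degree at most $K-i$, we get $\ip{\Gamma(f-\Pi f)}{\Gamma\phi}_i=\ip{f-\Pi f}{\tilde\phi}_0=0$ with some $\tilde\phi\in\mathcal P_K$. Here $f$ need not be smooth. It suffices that its successive derivatives have finite norms with the corresponding weights, since a radial cutoff at $\sigma\sim\tau$ produces in the last display an error $O(\int_{\sigma\les\tau}\sigma^{\iota+j}|f|)\to0$. In particular, \eqref{proj} applies to the initial data.

In the rest of this subsection, $\omega(s)\in\mathcal P_K$ is the local solution of the ordinary differential equation
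\begin{equation}\label{gal}
(av'+bv)'+\kappa v=\Pi\dv_0S,\qquad\omega'=v,\qquad(\omega,v,v')|_{s=0}=(\Pi\omega_0,\Pi v_0,\Pi v_1).
\end{equation}
Both $S$ and $\Xi_0$ are formed from this $\omega$. All functions below are smooth up to $\pl\Omega$, and no constant depends on $K$.

\begin{lem}\label{data}
If $\vea$ is small, then $\|\Xi_0\|_Y\les\vea$, and at $s=0$ we have
\[
I_m:=\|\omega\|_{X_m}+\|\pl\omega\|_{Y_m}+\|v\|_{X_m}+\|\pl v\|_{Y_m}+\|v'\|_{X_m}\les\vea,\qquad 0\le m\le N.
\]
\end{lem}

\begin{proof}
By \eqref{proj} and the definition of $\mathscr E(0)$, we have $I_0\les\vea$. Lemma~\ref{prod} then gives $\|\Xi_0\|_Y=\|\Xi_0\|_{Y_0}\les\vea$. It also gives $|\pl\omega(0)|\les\vea$, so \eqref{gal} is well defined.

Suppose $I_m\les\vea$, and let $\Gamma$ have order at most $N-1$ and at most $m$ factors $\pl_s$. Applying $\pl_s\Gamma$ to $\omega,\pl\omega,v,\pl v$ gives $\Gamma v,\Gamma\pl v,\Gamma v',\pl\Gamma v'$, and the required norms of these already occur in $I_m$. The remaining term is $\Gamma v''$. Since $a(0)=1$, it follows from \eqref{gal}, \eqref{proj}, \eqref{tri} and \eqref{hardy} that
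\[
\|\Gamma v''\|_i\les I_m+\|\Gamma\dv_0S\|_i\les I_m+\|\pl\Gamma S\|_{i+2}+\|\Gamma S\|_i+\|S\|_{Y_m}\les I_m+\|S\|_{Y_m}.
\]
Finally, $\|S\|_{Y_m}\les\vea$ by \eqref{comp}. Hence $I_{m+1}\les\vea$.
\end{proof}

The next lemma is the main estimate.

\begin{lem}\label{energy}
There is $\delta>0$ such that, if $\vea$ is small and $\|\pl\omega\|_Y+\|\pl v\|_Y\le\delta$ on $[0,s_*]$, then
\begin{equation}\label{decay}
a\|v'\|_X^2+\|v\|_X^2+\|\pl v\|_Y^2\les\vea^2e^{-rs}\qquad\text{on }[0,s_*].
\end{equation}
Neither $\delta$ nor the implied constant depends on $K$ or $s_*$.
\end{lem}

\begin{proof}
Since $r<2\kappa$, we can fix $\Lambda\ge1$ with
\[
c:=2-r(\kappa^{-1}+\Lambda^{-1})>0.
\]
For $r=\kappa$ one may take $\Lambda=1$. Let $\mu\in(0,1)$ be small and set $\delta=\mu^{N+1}$. Until $\mu$ is fixed in Step 3, constants do not depend on it.

{\it Step 1. The identity.} For $|\Gamma|\le N$, put $W=\Gamma v$ and $U=W'+\Lambda W$. Define $f_1,f_2,R$ by
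\begin{gather*}
\Gamma(av'+bv)'=aU'+\tfrac12a'U+W'-f_1,\\
\Gamma\dv_0S=\dv_i\Gamma S+f_2,\qquad\Gamma S=\cM\pl W+R.
\end{gather*}
Apply $\Gamma$ to \eqref{gal} and pair with $U=\Gamma(v'+\Lambda v)$. Time derivatives commute with $\Pi$, so the projection drops out by \eqref{proj}:
\[
\ip{aU'+\tfrac12a'U+W'+\kappa W}U_i+\ip{\cM\pl W+R}{\pl U}_{i+1}=\ip{f_1+f_2}U_i .
\]
With all sums taken over $|\Gamma|\le N$, set
\begin{align*}
\cE&=\sum\mu^{2i}\big(a\|U\|_i^2+(\Lambda+\kappa)\|W\|_i^2+\ip{\cM\pl W}{\pl W}_{i+1}\big),\\
\cD&=\sum\mu^{2i}\big(\|W'\|_i^2+\Lambda\kappa\|W\|_i^2+\Lambda\ip{\cM\pl W}{\pl W}_{i+1}\big),\\
\cH&=\cE+2\sum\mu^{2i}\ip R{\pl W}_{i+1}.
\end{align*}
Since $\cM$ is symmetric, summation gives
\begin{equation}\label{id}
\tfrac12\cH'+\cD=\sum\mu^{2i}\Big(\ip{f_1+f_2}U_i+\ip{\tfrac12\cM'\pl W+R'-\Lambda R}{\pl W}_{i+1}\Big).
\end{equation}

{\it Step 2. The errors.} By \eqref{M} and \eqref{emb}, we have $\cM H:H\sim|H|^2$ and $|\cM'|\les\delta\le\mu$. In particular,
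\[
\mu^i\|U\|_i\les\cD^{1/2},\qquad \mu^i\|\pl W\|_{i+1}\les\min\{\cE,\cD\}^{1/2}.
\]

Let $\tilde\cM=\cM-\cM_0$. Using \eqref{comp}, the chain rule $\Phi(\pl\omega)'=D\Phi(\pl\omega)\pl v$, \eqref{coef} and Lemma~\ref{data}, we obtain
\[
\|\tilde\cM\|_Y+\|\tilde\cM'\|_Y\les\delta,\qquad\|Q\|_Y+\|Q'\|_Y\les\vea e^{-s},
\]
where $\tilde\cM$ is measured componentwise. By Lemma~\ref{comm},
\[
R=\big(\Gamma(\tilde\cM\pl v)-\tilde\cM\Gamma\pl v\big)-\Gamma Q.
\]
The entries of the bracket are constant combinations of products $\Gamma_1f\,\Gamma_2h$. Here $f$ is an entry of $\tilde\cM$, $h$ is an entry of $\pl v$, and
\[
|\Gamma_1|+|\Gamma_2|\le N,\qquad|\Gamma_2|\le N-1,\qquad i(\Gamma_1)+i(\Gamma_2)=i.
\]
Estimate \eqref{bil} applies to such a product, and also to both terms of its derivative $\Gamma_1f'\,\Gamma_2h+\Gamma_1f\,(\pl_s\Gamma_2)h$. Since $\delta=\mu^{N+1}$, we conclude that
\begin{equation}\label{R}
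\|R\|_{i+1}+\|R'\|_{i+1}\les\delta\|\pl v\|_Y+\vea e^{-s}\les\mu\min\{\cE,\cD\}^{1/2}+\vea e^{-s}.
\end{equation}

In $f_1$ the term $aW''$ cancels. What remains is a combination, with coefficients $O(\zeta)$, of terms $\Gamma_1v$ and $\Gamma_1v'$ with $i(\Gamma_1)=i$ and $|\Gamma_1|\le|\Gamma|$. Hence
\begin{equation}\label{f1}
\mu^i\|f_1\|_i\les\zeta\,\cD^{1/2}.
\end{equation}

For $f_2$, the drop from $i$ to $i-1$ in \eqref{tri} gains a factor $\mu$. We write each $\Gamma_1S$ as $\cM\pl\Gamma_1v$ plus its remainder, and use \eqref{R} for $\Gamma_1$:
\begin{equation}\label{f2}
\mu^i\|f_2\|_i\les\mu\sum_{|\Gamma_1|\le N}\mu^{i(\Gamma_1)}\|\Gamma_1S\|_{i(\Gamma_1)+1}\les\mu\,\cD^{1/2}+\vea e^{-s}.
\end{equation}

{\it Step 3. Decay.} From \eqref{id}--\eqref{f2} and Young's inequality,
\begin{align*}
\cH'+2\cD&\le C(\mu+\zeta)\cD+C\mu^{-1}\vea^2e^{-2s},\\
|\cH-\cE|&\le C\mu\,\cE+C\mu^{-1}\vea^2e^{-2s}.
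\end{align*}
Comparing $\cE$ with $\cD$ term by term and using $a\le\zeta$, we also have $\cE\le(\kappa^{-1}+\Lambda^{-1}+C\zeta)\cD$. Therefore
\[
\cH'+r\cH\le(C\mu+C\zeta-c)\cD+C\mu^{-1}\vea^2e^{-2s}.
\]
Fix $\mu$ so small that $C\mu\le\frac12\min\{c,1\}$. Then $\cE\le2\cH+C\vea^2e^{-2s}$. By \eqref{coef}, there is a constant $s_0$ such that the coefficient of $\cD$ is negative for $s\ge s_0$. On $[0,s_0]$ the function $a$ is bounded below, so $\cD\les\cE$ there. Altogether,
\[
\cH'+r\cH\le C\,\mathbf 1_{[0,s_0]}\cH+C\vea^2e^{-2s}.
\]
Lemma~\ref{data} gives $|\cH(0)|\les\vea^2$. Since $r<2$, Gronwall's inequality yields $\cH\le C\vea^2e^{-rs}$. The same bound follows for $\cE$, which controls the left side of \eqref{decay}.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}\label{sec-lim}
As long as the hypothesis of Lemma~\ref{energy} holds, we can integrate $\omega'=v$ and use Lemma~\ref{data} to get
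\begin{equation}\label{om}
\|\omega\|_X+\|\pl\omega\|_Y\les\vea+\int_0^s\vea e^{-r\tau/2}d\tau\les\vea.
\end{equation}
For small $\vea$, that hypothesis holds at $s=0$ with $\delta/2$ in place of $\delta$, and \eqref{decay} and \eqref{om} recover the bound $\delta/2$ at later times. By continuity, the solution $\omega_K$ of \eqref{gal} is global and satisfies \eqref{decay} and \eqref{om} for all $s$.

Applying \eqref{emb} to $\omega,\pl\omega,v,\pl v$ shows that $\omega_K$ satisfies \eqref{sup}. It also satisfies \eqref{goal}. Indeed, $(1+t)^m\pl_t^m\omega=(\pl_s-1)\cdots(\pl_s-m+1)v$ for $m\ge1$, and $a\sim(1+t)^{\lambda-1}$, so the energy of $\omega_K$ is at most a constant times
\[
\|\omega\|_X^2+\|\pl\omega\|_Y^2+e^{rs}\big(a\|v'\|_X^2+\|v\|_X^2+\|\pl v\|_Y^2\big)\les\vea^2.
\]

Now let $K\to\infty$. The space-time derivatives of $\omega_K$ of order at most $N+1$ are bounded in $L^\infty_sL^2_{\rm loc}$, so those of order at most $N-1$ are locally uniformly bounded. Since $N\ge6$, a subsequence converges in $C^4_{\rm loc}([0,\infty)\times\Omega)$ to some $\omega$ satisfying \eqref{sup}. By \eqref{sup} and dominated convergence, $\dv_0S_K\to\dv_0S$ in $\|\cdot\|_0$ for each $s$. Polynomials are dense for this norm, so $\Pi_K$ tends strongly to the identity. Hence $\omega$ solves \eqref{red}, including the initial conditions.

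Weak lower semicontinuity gives \eqref{goal} for almost every time. It then holds for every time, because all derivatives in $\mathscr E$ are continuous in $s$ as distributions on $\Omega$. To see this, note that $\pl_s^m\omega$ is locally Lipschitz in $\|\cdot\|_0$ for $m\le N+1$, by \eqref{decay}. Equation \eqref{red} expresses $\pl_s^{N+2}\omega$ through these functions and $\dv_0\pl_s^{N-1}S$. Finally, $\pl_s^{N-1}S$ is Lipschitz in $\|\cdot\|_1$, since $\|S_K\|_Y\les\vea$. This proves Proposition~\ref{prop}, and with it Theorem~\ref{main}.\qed

\section{Proof of Theorem \ref{orig}}\label{sec4}
By \eqref{sup} and the convexity of $\Omega$, the map $x(t,\cdot)=\theta(y+\omega)$ is a diffeomorphism of $\overline\Omega$ onto its image, and $|J-1|\les\vea$. Define $\Omega(t)=x(t,\Omega)$, $\rho(t,x)=\bar\rho_0\theta^{-n}J^{-1}$ and $u(t,x)=\pl_tx$. By \eqref{lag}, these solve \eqref{euler}. Moreover,
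\begin{align*}
x-\bar x&=(\theta-\nu)y+\theta\omega,\\
\rho(t,x)-\bar\rho(t,\bar x)&=\nu^{-n}\bar\rho_0\big((\nu/\theta)^nJ^{-1}-1\big),\\
u(t,x)-\bar u(t,\bar x)&=(\theta_t-\nu_t)y+\theta_t\omega+(1+t)^{-1}\theta v.
\end{align*}
The three estimates now follow from \eqref{sup}, \eqref{th1} and \eqref{th2}.\qed

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

{\bf The Hardy inequality.} The following inequality is classical. If $q>-1$ and $f\in C^1(\overline\Omega)$, then
\begin{equation}\label{hardy}
\int_\Omega\sigma^qf^2\,dy\les\int_\Omega\sigma^{q+2}(f^2+|\pl f|^2)\,dy.
\end{equation}
To prove it, multiply $\dv(\sigma^{q+1}y)=(n+2q+2)\sigma^{q+1}-2(q+1)\bar A\sigma^q$ by $f^2$ and integrate by parts. This gives $\int\sigma^qf^2\les\int\sigma^{q+1}|f|(|f|+|\pl f|)$, and the Cauchy--Schwarz inequality yields \eqref{hardy}.

\medskip
{\bf The solution of \eqref{ode}.} We show that
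\begin{gather}
\theta\sim\nu,\qquad|\pl_t^m\theta|\le C_m(1+t)^{\kappa-m}\quad(m\ge1),\label{th1}\\
|\theta/\nu-1|+|\theta_t/\nu_t-1|\les\chi(t).\label{th2}
\end{gather}
These bounds are obtained in \cite{Z} by a case analysis in the phase plane. We use instead the following fact, valid for any real $k$:
\begin{equation}\label{relax}
f_t+(1+t)^{-\lambda}f=O\big((1+t)^{k-\lambda}\big)\quad\Longrightarrow\quad f=O\big((1+t)^k\big).
\end{equation}
It holds because $\lambda<1$, so that a large multiple of $(1+t)^k$ is a barrier for $\pm f$ at large times.

The integrating factor in \eqref{ode} shows that $\theta_t>0$. Hence $\theta\ge1$ and $\theta_{tt}\le\kappa$, and $\theta$ is global. The ratio
\[
\varphi=\frac{(\theta^d)_t}{(\nu^d)_t}=\frac{\theta^{d-1}\theta_t}{\kappa(1+t)^\lambda}
\]
satisfies $\varphi(0)=1$ and
\begin{equation}\label{phi}
\varphi_t+(1+t)^{-\lambda}(\varphi-1)=\varphi\Big((d-1)\frac{\theta_t}\theta-\frac\lambda{1+t}\Big).
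\end{equation}
If $\varphi=\frac12$, then $2\varphi_t\ge(1+t)^{-\lambda}-\lambda(1+t)^{-1}>0$. Thus $\varphi>\frac12$ for all $t$, and $\theta^d\ge\nu^d/2$. The right side of \eqref{ode} is therefore $O((1+t)^{\kappa-1-\lambda})$. By \eqref{relax}, $\theta_t\les(1+t)^{\kappa-1}$, and so $\theta\sim\nu$. If \eqref{th1} holds up to order $m$, then differentiating \eqref{ode} $m$ times gives
\[
\pl_t^{m+2}\theta+(1+t)^{-\lambda}\pl_t^{m+1}\theta=O\big((1+t)^{\kappa-m-1-\lambda}\big),
\]
and \eqref{relax} gives the next order. This proves \eqref{th1}.

The right side of \eqref{phi} is now $O((1+t)^{-1})$, so $|\varphi-1|\les(1+t)^{\lambda-1}$ by \eqref{relax}. Consequently
\[
|\theta^d-\nu^d|\les\int_0^t(1+\tau)^{2\lambda-1}d\tau\les\nu^d\chi(t).
\]
Together with $\theta_t/\nu_t=\varphi\,(\nu/\theta)^{d-1}$, this proves \eqref{th2}.

It remains to check \eqref{coef}. By \eqref{th1} and \eqref{th2}, the function $z=\theta/\nu\sim1$ tends to $1$, and all its $s$-derivatives are bounded. By Landau's inequality $\|f'\|_\infty^2\le4\|f\|_\infty\|f''\|_\infty$ on half-lines, all these derivatives tend to zero. Now \eqref{coef} can be read off from
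\[
a=z^de^{(\lambda-1)s},\qquad b=z^d+a\Big(2\kappa-1+\frac{2z'}z\Big),\qquad
g=z^{-2}\exp\Big((1-2\kappa)s-\frac{e^{(1-\lambda)s}-1}{1-\lambda}\Big).
\]

\end{document}
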